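\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\newcommand{\add}{\mathrm{add}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
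\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\title[Hyperquot schemes of arbitrary ranks]{The homology of Hyperquot schemes of arbitrary ranks via shifted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a vector bundle on a smooth projective complex curve, and let $Q$ be the Hyperquot scheme of flags of $n$ subsheaves of $V$ of arbitrary fixed ranks. We prove two results, which hold over $\ZZ$ both in homology and in Chow groups:
\begin{enumerate}
\item A shifted Yangian of $\mathfrak{sl}_{n+1}$ acts on the whole homology of $Q$.
\item The divided powers of an explicit family of Yangian operators generate this homology freely from a vacuum space. In homology, the vacuum space is computed by the intersection complex of Drinfeld's compactification.
\end{enumerate}
Kaushik proved these results in rational cohomology when all the subsheaves have the rank of $V$. In that case $Q$ is smooth and the vacuum space is a line.
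\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Creation operators for moduli spaces of sheaves}
Grojnowski \cite{Gr} and Nakajima \cite{Na} described the cohomology of Hilbert schemes of points on a surface by applying creation operators to a vacuum vector. Let $V$ be a rank $r$ vector bundle on a smooth projective complex curve $C$. Marian and Negu\c t \cite{MN} found a similar description for the Quot schemes of torsion quotients of $V$, in terms of a shifted Yangian of $\mathfrak{sl}_2$. Kaushik \cite{Ka} extended it to flags of $n$ subsheaves, all of rank $r$. There a shifted Yangian of $\mathfrak{sl}_{n+1}$ acts on the rational cohomology, and $rn$ commuting operators generate it freely from one vector.

The Hyperquot schemes which compactify spaces of maps to flag varieties involve subsheaves of smaller rank. They can be singular and reducible, and their dimension can jump with $V$. In this article we remove the hypothesis on the ranks from both of Kaushik's theorems, and we prove them integrally.

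\subsection{Hyperquot schemes of arbitrary ranks and shifted Yangians}\label{ss:ops}
Fix integers
\[
r=r_0\ge r_1\ge\dots\ge r_n\ge r_{n+1}=0,\qquad p_i:=r_{i-1}-r_i\quad(1\le i\le n+1).
\]
For $d\in\ZZ^n$, let $Q_d$ be the projective scheme of flags
\[
0=E_{n+1}\subseteq E_n\subseteq\dots\subseteq E_1\subseteq E_0=V,\qquad \rk E_i=r_i,\quad \deg V/E_i=d_i,
\]
and put $Q=\bigsqcup_d Q_d$. The setting of \cite{Ka} is $p=(0,\dots,0,r)$. We write $\sH$ for either singular homology $H_*$ or the Chow groups $A_*$, with integer coefficients.

For $1\le i<j\le n+1$, let $\alpha_{ij}\in\ZZ^n$ have entries $1$ in positions $i,\dots,j-1$ and $0$ elsewhere. Let $P_{ij}\to Q_d\times C$ parameterise a flag, a point $x$, and rank one quotients
\[
0\to G_l\to E_l|_x\to L_l\to0\qquad(i\le l<j).
\]
Put $\lambda_l=c_1(L_l)$ and $E'_l=\ker(E_l\to L_l)$, and leave the other sheaves unchanged. The result is a flag exactly on the zero scheme $Z_{ij}$ of the tautological section of
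\[
W_{ij}=\Hom(E_j|_x,L_{j-1})\oplus\bigoplus_{l=i}^{j-2}\Hom(G_{l+1},L_l).
\]
The \emph{raising operator of type $(i,j)$ with insertion $c$} is a map $\sH(Q_d)\to\sH(Q_{d+\alpha_{ij}}\times C)$. It pulls a class back to $P_{ij}$, caps it with $c$ and with the localised Euler class of $W_{ij}$, and pushes it forward along $(E',x)$.

Dually, let $P'_{ij}$ parameterise lines $R_l\subseteq E_l|_x$ for $i\le l<j$. They define modifications $E_l\subset E_l^+$ with quotients $L_l:=R_l\otimes\omega_C^{-1}$, and again we put $\lambda_l=c_1(L_l)$. \emph{Lowering operators} $\sH(Q_d)\to\sH(Q_{d-\alpha_{ij}}\times C)$ are defined in the same way from the bundle
\[
W'_{ij}=\Hom(R_i,E_{i-1}|_x)\oplus\bigoplus_{l=i}^{j-2}\Hom(R_{l+1},E_l|_x/R_l).
\]

Let $e_i^{(v)}$ be the raising operator of type $(i,i+1)$ with insertion $\lambda_i^v$. Let $f_i^{(v)}$ be the lowering operator of the same type with insertion $(-1)^{p_i}\lambda_i^v$. Let $m_i^{(v)}$ be pull-back to $Q\times C$ followed by cap product with $c_v(E_i)$. Write $K$ for the canonical class of $C$ and $\delta$ for the class of the diagonal $\Delta\subset C\times C$. Set
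\[
c(E,z)=\sum_v(-1)^vc_v(E)z^{\rk E-v},\qquad
h_i(z)=\frac{c(E_{i+1},z)\,c(E_{i-1},z+K)}{c(E_i,z)\,c(E_i,z+K)}.
\]
We expand rational functions at $z=\infty$, and $\Res$ denotes the coefficient of $z^{-1}$. The series $h_i(z)$ starts with $z^{p_i-p_{i+1}}$, so the shifts can have either sign.

\begin{thm}\label{thm:A}
For all $C$, $V$ and $r_1,\dots,r_n$, the following relations hold on $\sH(Q)$. In each of them, the operators carrying the letters $s,t,u$ use the first, second and third copy of $C$ respectively.
\begin{gather}
[m_i^{(s)},m_j^{(t)}]=0,\tag{R1}\\
[m_i^{(s)},e_j^{(t)}]=-\delta_{ij}\,\delta\sum_{l=0}^{s-1}(-1)^le_j^{(t+l)}m_i^{(s-1-l)},\tag{R2}\\
[e_i^{(s+1)},e_i^{(t)}]-[e_i^{(s)},e_i^{(t+1)}]=-\delta\,\bigl(e_i^{(s)}e_i^{(t)}+e_i^{(t)}e_i^{(s)}\bigr),\tag{R3}\\
[e_i^{(s)},e_{i-1}^{(t+1)}]-[e_i^{(s+1)},e_{i-1}^{(t)}]=-\delta\,e_i^{(s)}e_{i-1}^{(t)},\tag{R4}\\
[e_i^{(s)},e_j^{(t)}]=0\qquad(|i-j|>1),\tag{R5}\\
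[e_i^{(s)},[e_i^{(t)},e_j^{(u)}]]+[e_i^{(t)},[e_i^{(s)},e_j^{(u)}]]=0\qquad(|i-j|=1),\tag{R6}\\
[e_i^{(s)},f_j^{(t)}]=-\delta_{ij}\,\delta\,\Res z^{s+t}h_i(z).\tag{R7}
\end{gather}
So do the relations obtained from \textup{(R2)--(R6)} by replacing $e$ with $f$ and reversing all products.
\end{thm}

\subsection{The operators $a_{ij}^{(v)}$ and a natural basis}
Let $a_{ij}^{(v)}$ be the raising operator of type $(i,j)$ with insertion $c_v(G_i)$. Let $b_{ij}^{(u)}$ be the lowering operator of that type with insertion $(-1)^{p_i+\dots+p_{j-1}}\lambda_i^u$. Both are iterated commutators of Yangian elements, by \eqref{eq:ab} below. The operators which act freely are indexed by
\[
\Sigma=\{(i,j,v)\mid 1\le i<j\le n+1,\ \ 0\le v<p_j-p_i\}.
\]
For $\sigma=(i,j,v)\in\Sigma$ put
\[
\alpha_\sigma=\alpha_{ij},\qquad a_\sigma=a_{ij}^{(v)},\qquad b_\sigma=(-1)^vb_{ij}^{(p_j-p_i-1-v)}.
\]

For $\bk=(k_\sigma)\in\mathbb N^\Sigma$, let $C^{\bk}=\prod_\sigma \mathrm{Sym}^{k_\sigma}C$. A \emph{divided power} $A_\bk$ is an integral correspondence from $Q\times C^\bk$ to $Q$ which, where the points are distinct, is the descent of $\prod a_\sigma^{k_\sigma}$. Similarly $B_\bk$ goes from $Q$ to $Q\times C^\bk$ and is a descent of $\prod b_\sigma^{k_\sigma}$. See Definition \ref{def:div} for details. For a projective variety $Y$, let
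\[
\sH(Q\times Y)^\vac=\bigcap_{\bk\ne0}\ker B_\bk,\qquad \cV=H_*(Q)^\vac .
\]

To describe $\cV$, place $V$ in a versal family over a smooth base. Let $\cD_d$ be Drinfeld's compactification of the space of flags of subbundles in this family. Let $\IC_d$ be the intermediate extension of the constant perverse sheaf on that space, and let $\iota:D_d\hookrightarrow\cD_d$ be the fibre over $V$ (Subsection \ref{ss:drin}).

\begin{thm}\label{thm:B}
For all $C$, $V$ and $r_1,\dots,r_n$, and every choice of divided powers,
\[
\sum_\bk A_\bk:\ \bigoplus_{\bk\in\mathbb N^\Sigma}\sH(Q\times C^\bk)^\vac\longrightarrow\sH(Q)
\]
is an isomorphism. The vacuum subgroups do not depend on the choice. In homology,
\[
H_*(Q)\cong\cV\otimes\bigoplus_\bk H_*(C^\bk),\qquad \cV\cong\bigoplus_d\mathbb H^*(D_d,\iota^!\IC_d).
\]
\end{thm}

For $\gamma\in H^*(C)$, let $a_\sigma(\gamma)$ be $a_\sigma$ followed by cap product with $\gamma$ and push-forward to $Q$. Define $b_\sigma(\gamma)$ likewise. Fix a homogeneous basis $\gamma_1,\dots,\gamma_{2g+2}$ of $H^*(C,\QQ)$ and a total order on $\Sigma$. Order the operators $a_\sigma(\gamma_m)$ lexicographically in $(\sigma,m)$.

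\begin{cor}\label{cor:basis}
Take rational coefficients.
\begin{enumerate}
\item We have $\cV=\bigcap_{\sigma\in\Sigma}\ker b_\sigma$. A basis of $H_*(Q,\QQ)$ is formed by the classes
\[
a_{\sigma_1}(\gamma_{m_1})\cdots a_{\sigma_k}(\gamma_{m_k})\,\xi,
\]
where $\xi$ runs over a basis of $\cV$ and the monomial is ordered, with no odd factor repeated.
\item The operators $a_{ij}^{(u)}$ and $a_{lj}^{(v)}$ commute for all $i,l<j$ and all $u,v$.
\item There are supercommuting operators $\hat a_\sigma(\gamma_m)$ which generate $H_*(Q,\QQ)$ freely from $\cV$. On each $H_*(Q_d,\QQ)$ they are noncommutative polynomials in the $a_\tau(\gamma)$ and $b_\tau(\gamma)$. If all elements of $\Sigma$ have the same $j$, then $\hat a_\sigma=a_\sigma$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:dual}
Suppose $p_1\le\dots\le p_{n+1}$. Then $\cV\cong H_*(Q^\vee)$, where $Q^\vee$ is the Hyperquot scheme of $V^\vee$ with ranks $r-r_n,\dots,r-r_1$. If all $r_i=r$, the $A_\bk$ give an isomorphism $\bigoplus_\bk\sH(C^\bk)\cong\sH(Q)$.
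\end{cor}

When all $r_i=r$, the schemes $Z_{ij}$ are smooth of the expected dimension \cite[\S2]{Ka}. Our $e,f,m$ and $a_{k,n+1}$ are then the operators $e,f,m$ and $a_k$ of \cite{Ka}, and $\Sigma$ has $rn$ elements. Thus the statements above contain the main theorems of that paper. Even for $n=1$, the argument of \cite{MN} gives only spanning in Chow groups; see \cite[\S1.6]{MN}.

\begin{rem}
The correction in Corollary \ref{cor:basis}(3) is necessary. If $p_1<p_2<p_3$, then $[a_{12}^{(0)}(1),a_{23}^{(0)}(1)]=a_{13}^{(0)}(1)$ by \eqref{eq:ab}, and this is nonzero by part (1).

The set $\Sigma$ is maximal in the following sense: the terms with $\bk\neq0$ account for every summand of the direct image sheaf on $\cD_d$ which is supported on the boundary (Proposition \ref{prop:dec}). We do not construct a basis of $\cV$ itself.
\end{rem}

\subsection{Related works}
\begin{enumerate}
\item \emph{Quot schemes.} For $n=1$, Jindal and Lim \cite{JL} construct creation and annihilation actions of a cohomological Hall algebra on the homology of Quot schemes of any rank. They prove that a double of the torsion Hall algebra acts on the subspace spanned by tautological multiples of the virtual class. Their basis theorem, like that of Lim and Oprea \cite{LO}, concerns torsion quotients.
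\item \emph{Laumon spaces.} For $C=\PP^1$, actions of $\mathfrak{sl}_r$ and of (shifted) Yangians were constructed in \cite{FK,FFNR,BFFR}. Actions of Coulomb branch algebras on local and based quasimap spaces are studied in \cite{HKW,BT}.
\item \emph{Drinfeld's compactification.} If $p_1\ge\dots\ge p_{n+1}$, then $\Sigma$ is empty, and Theorem \ref{thm:B} follows from Kuznetsov's theorem that Laumon's resolution is small; see \cite{Ku} and \cite[\S7]{BFGM}. The stalks of the intersection complex are computed in \cite{BFGM} in characteristic zero, and in \cite{ADR} for full flags with modular coefficients. Our argument recovers the stalks it needs. Its purpose is to find the remaining summands when the resolution is not small, and to realise them by Yangian operators.
\item \emph{Methods.} The insertion $c_v(G_i)$, the space $U$ of Subsection \ref{ss:U} and the two-step proof of (R7) come from \cite{MN,Ka}. Splitting a direct image by explicit correspondences is modelled on de Cataldo and Migliorini \cite{dCM}. Lemma \ref{lem:rost} adapts Rost's nilpotence argument \cite{Ro}.
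\end{enumerate}

\subsection{Organisation and conventions}
Section 2 contains the geometry. Section 3 proves Theorem \ref{thm:A}, and Section 4 proves Theorem \ref{thm:B} and its corollaries.

We omit pull-backs and use the same letter for a sheaf and its universal family. The notation $E'\subset_xE$ means that $E/E'$ has length one and is supported at $x$. For a family $F$ of torsion sheaves on $C$, we regard $\Hom(E,F)$ as a vector bundle on the parameter space.

\section{Geometry of Hyperquot Schemes and their Modifications}

\subsection{A smooth family}
Choose a smooth connected quasi-projective variety $S$, a point $o\in S$, and a bundle on $S\times C$ with fibre $V$ at $o$, such that the classifying map $S\to\mathrm{Bun}_r$ is smooth. Let $\cQ_d\to S$ be the relative Hyperquot scheme. Its fibre over $o$ is $Q_d$. As $S$ has finite type, the $d$ with $\cQ_d\ne\emptyset$ are bounded below.

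\begin{lem}\label{lem:smooth}
The scheme $\cQ_d$ is smooth of pure dimension $N_d$, where $N_d$ is an affine function of $d$ satisfying
\[
N_{d+\alpha_{ij}}-N_d=r_{i-1}+r_i-r_{j-1}-r_j .
\]
\end{lem}

\begin{proof}
Put $F_i=E_{i-1}/E_i$. Since $\mathrm{Ext}^2$ vanishes on $C$, the stack of flags of coherent sheaves is an iterated vector bundle stack over the stack of tuples $(F_i)$. It is smooth of dimension $-\sum_{i\le j}\chi(F_i,F_j)$. We obtain $\cQ_d$ from it by a smooth base change of relative dimension $\dim S+\chi(V,V)$. Hence $N_d=\dim S+\sum_{i<j}\chi(F_j,F_i)$. By Riemann--Roch, raising $d_l$ by one raises $N_d$ by $r_{l-1}-r_{l+1}$.
\end{proof}

\subsection{The formalism of correspondences}\label{ss:corr}
For a bundle $W$ with a section $s$, we write $\eu(W)$ for the localised Euler class \cite[\S14.1]{Fu}. It takes values in the Chow groups of the zero scheme $Z(s)$. It commutes with proper push-forward, flat pull-back and Gysin maps \cite[Ch.~6]{Fu}. It is also multiplicative: for $0\to W''\to W\to W'\to0$ we have $\eu(W)=\eu(W'')\eu(W')$, where $W''$ carries the section induced on the zero scheme of the section of $W'$.

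Let $X,X'$ be smooth, with proper maps $\pi,\pi'$ to a variety $B$. Classes in $A_*(X\times_BX')$ compose by the refined intersection product. If $B$ lies over $S$, they act on the Chow groups and the homology of the fibres over $o$. The formulas of Subsection \ref{ss:ops} define such correspondences between the $\cQ_d$, and these induce our operators on $\sH(Q)$. A product of operators is given by the iterated Euler class on a tower of projective bundles. We prove all relations as identities of correspondences over $S$, so all these towers are smooth.

For any coefficient ring $\Lambda$ which is $\ZZ$ or a field, base change and adjunction give
\begin{equation}\label{eq:CG}
H^{BM}_m(X\times_BX',\Lambda)=\Hom(\pi_*\Lambda_X,\pi'_*\omega_{X'}[-m]),
\end{equation}
where $\omega_{X'}$ is the dualising complex. This holds without smoothness and is natural for closed embeddings into $X$ and $X'$. For smooth varieties it respects composition \cite[\S8.6]{CG}, \cite{CH}. We call the morphism attached to a cycle its \emph{realisation}.

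\subsection{Two modifications of one bundle}\label{ss:U}
Let $(x,y):T\to C\times C$ be a smooth morphism and $E$ a bundle on $T\times C$. Consider the towers of projective bundles over $T$
\[
X=\{E''\subset_xE'\subset_yE\},\qquad \tilde X=\{E''\subset_y\tilde E'\subset_xE\}.
\]
On $X$, the modifications at $x$ and $y$ give $L_x,G_x,\lambda_x$ and $L_y,G_y,\lambda_y$. We use tildes for the corresponding objects on $\tilde X$. Let $U\subset X\times_T\tilde X$ be the subscheme where the two sheaves $E''$ agree, with projections $\eta:U\to X$ and $\tilde\eta:U\to\tilde X$. The next lemma is a relative form of results in \cite{MN,Ka}.

\begin{lem}\label{lem:U}
\begin{enumerate}
\item Each of $\eta,\tilde\eta$ is the blow-up of the locus where $E/E''\cong\CC_y^2$. This locus is smooth of codimension two, or empty.
\item The subscheme $\sD=\{E'=\tilde E'\}$ is a divisor lying over $\Delta$, and $\eta_*\sD=\delta$, $\tilde\eta_*\sD=\delta$. Moreover
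\[
\tilde\lambda_x=\lambda_x+\sD,\qquad\tilde\lambda_y=\lambda_y-\sD,\qquad \sD\,(\lambda_x-\lambda_y+\sD)=0 .
\]
\item For a polynomial $g$, put $\partial g(z,w)=\frac{g(z,w)-g(w,z)}{z-w}$. Then
\[
g(\tilde\lambda_x,\tilde\lambda_y)=g(\lambda_x,\lambda_y)+\sD\cdot\partial g(\lambda_x,\lambda_y).
\]
\item We have $\eta_*c(\tilde G_x,z)=c(G_x,z)$ and $\tilde\eta_*c(G_y,z)=c(\tilde G_y,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Off $\Delta$ both maps are isomorphisms. Near $\Delta$, an \'etale coordinate $t$ on $C$ acts on the rank two bundle $E/E''$ by a matrix
$\left(\begin{smallmatrix}t(x)&c\\0&t(y)\end{smallmatrix}\right)$. Over $\Delta$, the entry $c$ is the composition $L_y\otimes\omega_C\to E'|_y\to L_x$, which cuts out a hyperplane bundle in $\PP(E'|_y)$. A point of $U$ over $X$ is a line $\tilde E'/E''=[u_1:u_2]$ on which $t$ acts by $t(y)$. So $U$ has the equation
\[
(t(x)-t(y))u_1+cu_2=0 .
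\]
Together with symmetry, this proves (1).

The divisor $\sD=\{u_2=0\}$ maps isomorphically onto the locus $x=y$ in $X$, and likewise in $\tilde X$. It is the zero scheme of both $\tilde L_y\to L_y$ and $L_x\to\tilde L_x$, and $\tilde L_x=L_y$ on it. This proves (2). For (3), divide $g(\lambda_x+\sD,\lambda_y-\sD)-g(\lambda_x,\lambda_y)$ formally by $\sD$ and substitute $\sD=\lambda_y-\lambda_x$ in the quotient.

The sequence $0\to E'\to E\to L_y\to0$ gives
\begin{equation}\label{eq:chern}
c(E'|_x,z)=c(E|_x,z)\Bigl(1+\frac{\delta}{z-\lambda_y}\Bigr).
\end{equation}
Since $c(\tilde G_x,z)=c(E|_x,z)/(z-\tilde\lambda_x)$, part (3) yields
\[
\eta_*c(\tilde G_x,z)=c(E|_x,z)\Bigl(\frac1{z-\lambda_x}+\frac{\delta}{(z-\lambda_x)(z-\lambda_y)}\Bigr)=\frac{c(E'|_x,z)}{z-\lambda_x}=c(G_x,z).
\]
The other half of (4) is symmetric.
\end{proof}

The following lemma will let us move Euler classes between $X$ and $\tilde X$.

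\begin{lem}\label{lem:compare}
Let $\varphi:U\to Y$ be a proper birational map of smooth varieties. Let $u:H\to W$ be a map of bundles on $Y$ with $\rk W=\rk H-1$. Suppose that its kernel on fibres has dimension at most two, and dimension one outside codimension two. Let $R\subset\varphi^*H$ be a line subbundle killed by $u$. Then, for the sections induced by any section $\phi$ of $H$,
\[
\varphi_*\bigl(\eu(\varphi^*H/R)\cap[U]\bigr)=\eu(W)\cap[Y].
\]
\end{lem}

\begin{proof}
We may assume $Y$ connected. Let $Z$ be the zero scheme of $u$ in the total space of $H$. Every component of $Z$ has dimension at least $\dim Y+1$. The part of $Z$ with two-dimensional fibres has dimension at most $\dim Y$, and the rest is a line bundle. So $Z$ is irreducible, generically reduced and of the expected dimension, and its Euler class is $[Z]$. The total space of $R$ maps properly and birationally onto $Z$. This proves the lemma for the tautological section. Now apply $\phi^!$.
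\end{proof}

\subsection{Drinfeld's compactification}\label{ss:drin}
Let $\cD_d\to S$ be the reduced projective scheme of tuples of line subsheaves $\ell_i\subseteq\bigwedge^{r_i}V_s$, of degrees $\deg V-d_i$, which define a flag at the generic point of $C$ \cite{BG}. Taking determinants gives a proper map
\[
\pi:\cQ_d\to\cD_d .
\]
A point of $\cD_d$ is a pair $(\bar E,\Theta)$. Here $\bar E$ is a flag of subbundles, of some degree $\bar d$, and $\Theta=\sum_x\theta_x\,x$ is the \emph{defect}, with $\theta_x\in\mathbb N^n$ and $\sum\theta_x=d-\bar d$. The line $\ell_i$ is $\det\bar E_i(-\Theta_i)$.

Over the open set $\Theta=0$, the map $\pi$ is a homeomorphism from the space $\cQ_d^\circ$ of flags of subbundles. The complement of this open set is the \emph{boundary}. Let $\IC_d$ be the intermediate extension \cite{BBD} of $\Lambda[N_d]$ from $\cQ^\circ_d$. It is zero if $\cQ^\circ_d$ is empty. The locus with given $\bar d$ and exactly $k$ defect points has dimension at most $N_{\bar d}+k$. A raising operator of type $(i,j)$ at $x$ adds $\alpha_{ij}x$ to the defect.

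Put $O=\CC[[t]]$. After a choice of uniformisers and of bases adapted to $\bar E$, the reduced fibre $\pi^{-1}(\bar E,\Theta)$ is $\prod_xF_{\theta_x}$. Here $F_\theta$ is the variety of chains of $O$-submodules $M_n\subseteq\dots\subseteq M_1$ with $M_l\subseteq O^{r_l}$ of colength $\theta_l$.

\begin{lem}\label{lem:cells}
The varieties $F_\theta$ are paved by affine spaces. The cells of $\bigsqcup_\theta F_\theta$ are indexed by the monomials in generators $(i,j,v)$, where $i<j$ and $0\le v<p_j$. Such a generator contributes $\alpha_{ij}$ to $\theta$ and $r_i-r_j-1-v$ to the dimension.
\end{lem}

\begin{proof}
A submodule of finite colength in $\bigoplus_{k=1}^\rho Ou_k$ has a unique basis in Hermite normal form,
\[
w_k=t^{m_k}u_k+\sum_{k'<k}c_{k'k}(t)u_{k'},\qquad\deg c_{k'k}<m_{k'} .
\]
For fixed $(m_k)$ these submodules form an affine space of dimension $\sum_k(\rho-k)m_k$.

Apply this to $M_1\subseteq O^{r_1}$. The first $r_2$ basis vectors span $M_1\cap O^{r_2}$, so we can apply it again to $M_2\subseteq M_1\cap O^{r_2}$, and so on. We get cells indexed by $m_{ik}\ge0$ for $1\le k\le r_i$, of dimension $\sum(r_i-k)m_{ik}$.

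The colength of $M_l\cap O^k$ in $O^k$ is $\sum_{i\le l,\,k'\le k}m_{ik'}$. These colengths are semicontinuous and determine the cell, so their sum filters the decomposition. Finally, write $k=r_j+1+v$ with $0\le v<p_j$. Then $m_{ik}$ contributes to $\theta_l$ exactly for $i\le l<j$.
\end{proof}

\subsection{An intersection number}
Suppose $p_j>p_i$. Let $\Omega\subset\cQ_d\times C$ be the open set where $x$ is not a defect point. Over $\Omega$, the scheme $Z_{ij}$ is a tower of projective bundles. Indeed, $L_{j-1}$ is any rank one quotient of $(E_{j-1}/E_j)|_x$. For $l<j-1$, the line $L_l$ is any rank one quotient of $E_l|_x/G_{l+1}$, which is an extension of $(E_l/E_{l+1})|_x$ by $L_{l+1}$. The relative dimension is $r_i-r_j-1$, the expected one.

Over this tower form the space $P'_{ij}$ of lowering modifications of $E'$ at a point $y$. It has a section, given by $y=x$ and $(E')^+=E$.

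\begin{prop}\label{prop:pair}
This section is an open subscheme of the zero scheme of the tautological section of $W'_{ij}$. Let $\mathrm{Ex}$ be the excess bundle along it, and let $Z$ be a fibre of $Z_{ij}$ over $\Omega$. Then
\[
\int_Zc_v(G_i)\,\lambda_i^u\,c_{\mathrm{top}}(\mathrm{Ex})=
\begin{cases}(-1)^{v+p_i+\dots+p_{j-1}}&\text{if }u+v=p_j-p_i-1,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Take an Artinian point of the zero scheme supported on the section. Near $x$ the sheaf $V/E_l$ is locally free, so the equation of $y$ is a nonzerodivisor on it. This equation kills $(E_l')^+/E'_l$. Hence $(E'_l)^+\subseteq E_l$, and equality holds because the degrees agree. Comparing the supports of the quotients by $E'_l$ gives $y=x$. This proves the first claim.

Along the section, $R_l=L_l\otimes\omega_C$ and $E'_l|_x/R_l=G_l$. The normal bundle of the section has class $\omega_C^{-1}+\sum_l\Hom(R_l,G_l)$ in $K$-theory. So $\mathrm{Ex}$ has rank $r_{i-1}-r_{j-1}$, and the integral vanishes unless $u+v=m:=p_j-p_i-1$. On $Z$ the bundles $E_l|_x$ and $\omega_C$ are trivial. Therefore $c_v(G_i)=(-\lambda_i)^v$ and
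\[
c(\mathrm{Ex})=\prod_{l=i}^{j-1}(1-\lambda_l)^{p_l}\Big/\prod_{l=i}^{j-2}(1+\lambda_l-\lambda_{l+1}).
\]

We integrate $\lambda_i^mc(\mathrm{Ex})$ down the tower, starting with $L_i$. Put $g_i(z)=z^m(1-z)^{p_i}$, and for small $w$ define
\[
g_{l+1}(w)=\frac{(1-w)^{p_{l+1}}}{2\pi\sqrt{-1}}\oint_{|z|=1/2}\frac{g_l(z)\,dz}{z^{p_{l+1}}(z-w)(1+z-w)} .
\]
By the projective bundle formula, the integral is the coefficient of $w^{p_j-1}$ in $g_{j-1}(w)$.

The polynomial $g_i$ has degree $p_j-1$ and leading coefficient $(-1)^{p_i}$. Suppose $g_l$ is a polynomial of degree $p_j-1$, and move the contour to infinity. The pole $z=w-1$ contributes $(-1)^{p_{l+1}}g_l(w-1)$. The large circle contributes $(1-w)^{p_{l+1}}$ times a polynomial of degree at most $p_j-p_{l+1}-2$. So $g_{l+1}$ is a polynomial of degree $p_j-1$, whose leading coefficient is $(-1)^{p_{l+1}}$ times that of $g_l$. The formula follows.
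\end{proof}

\section{The Yangian Action}

\begin{defn}
The (truncated) shifted Yangian $Y^p_\hbar(\mathfrak{sl}_{n+1})$ is the $\ZZ[\hbar]$-algebra generated by $e_i^{(v)},f_i^{(v)}$ for $1\le i\le n$, $v\ge0$, and by $m_i^{(v)}$ for $0\le i\le n$, $1\le v\le r_i$. We set $m_i^{(0)}=1$ and $m_i^{(v)}=0$ for $v>r_i$. The relations are those of Theorem \ref{thm:A}, with $\delta=-\hbar$, $K=\hbar$ and $c_v(E_i)=m_i^{(v)}$.
\end{defn}

Since $\delta|_\Delta=-K$, restricting Theorem \ref{thm:A} to the diagonal makes $\sH(Q\times C)$ a module over this algebra. The theorem is finer, as it records the commutators on $C\times C$. This is the form in which the action is given in \cite{MN,Ka}.

\subsection{First reductions}
Relation (R1) is clear. In (R5), and in (R2) for $i\neq j$, the two products are given by the same tower and the same class. For $i=j$, relation (R2) and its analogue for $f$ are obtained by taking coefficients in \eqref{eq:chern}. Modifications at distinct points are independent of each other, so every commutator is supported over $\Delta$.

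The proofs of (R3), (R4) and (R6) below use neither the injectivity of the maps $E_{l+1}\to E_l$ nor the vanishing of $E_{n+1}$. So they apply to the dual chain $E_0^\vee\to\dots\to E_{n+1}^\vee$ as well. Dualising exchanges raising and lowering, reverses the order of the indices, and replaces $\lambda$ by $-\lambda-K$. It changes the sign of a difference $\lambda_x-\lambda_y$, up to the class $K_x-K_y$, which kills commutators. The relations for the $f$'s therefore follow from those for the $e$'s.

\subsection{The $e_i,e_{i-1}$ relations}

\begin{lem}\label{lem:adj}
Let $\mathsf r$ be a raising operator of type $(i,l)$, with $l\le n$, whose insertion $c$ is a polynomial in the Chern classes of the $L_k$ and $G_k$. Then $[\mathsf r,e_l^{(s)}]=\Delta_*\mathsf r'$, where $\mathsf r'$ has type $(i,l+1)$ and insertion $c\lambda_l^s$. Moreover, \textup{(R4)} holds.
\end{lem}

\begin{proof}
Let $\mathsf r$ act at $y$ and $e_l^{(s)}$ at $x$. Both products are computed on $P_{il}\times_{\cQ_d}P_{l,l+1}$, and they differ in only one factor. For $e_l^{(s)}\mathsf r$ it is the Euler class of $H=\Hom(E_l|_y,L_{l-1})$. For $\mathsf re_l^{(s)}$ it is the Euler class of $H'=\Hom(E'_l|_y,L_{l-1})$, with the section induced from $H$.

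Near $\Delta$, the map $H\to H'$ is locally $\mathrm{diag}(1,\dots,1,t(x)-t(y))$. Its zero scheme in the total space of $H$ is thus reduced and of the expected dimension. It is the union of the zero section and the line subbundle $R=\Hom(L_l,L_{l-1})$ over $\Delta$. Pulling back by the section of $H$ gives
\[
\eu(H')=\eu(H)+\Delta_*\eu(\Hom(G_l,L_{l-1})),
\]
which is the first claim.

On the total space of $R$, the class $\lambda_{l-1}-\lambda_l$ is represented by the zero section of $R$. This is also $\delta$ times the zero section of $H$. Hence
\[
(\lambda_{l-1}-\lambda_l)\bigl(\eu(H')-\eu(H)\bigr)=\delta\,\eu(H).
\]
For $\mathsf r=e_{l-1}^{(t)}$ this is (R4).
\end{proof}

The definition of $G_i$, the lemma and its dual give
\begin{equation}\label{eq:ab}
\begin{gathered}
a_{i,i+1}^{(v)}=\sum_{l=0}^v(-1)^le_i^{(l)}m_i^{(v-l)}\big|_\Delta,\qquad b_{i,i+1}^{(u)}=f_i^{(u)},\\
\Delta_*a_{i,j+1}^{(v)}=[a_{ij}^{(v)},e_j^{(0)}],\qquad \Delta_*b_{ij}^{(u)}=[b_{i+1,j}^{(0)},f_i^{(u)}].
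\end{gathered}
\end{equation}

\subsection{The $e_i,e_i$ relations and the Serre relations}
Let $\mathsf s$ be a raising operator of type $(l,l+1)$ at $x$. Let $\mathsf r$ be a raising operator at $y$, of type $(i,l+1)$ with $i\le l$, or of type $(l,l+2)$. Apply Subsection \ref{ss:U} with $E=E_l$. For $T$ take the fibre product over $\cQ_d\times C^2$ of the $\PP(E_k|_y)$, for those $k\ne l$ which $\mathsf r$ modifies. Then $\mathsf{sr}$ is computed on $X$, and $\mathsf{rs}$ on $\tilde X$.

\begin{lem}\label{lem:eps}
There is a localised Euler class $\epsilon$ on $U$ such that $\eta_*\epsilon$ and $\tilde\eta_*\epsilon$ are the iterated Euler classes defining $\mathsf{sr}$ and $\mathsf{rs}$. If $\mathsf r$ has type $(i,l+1)$, then $\epsilon$ is pulled back from $X$. If moreover $i=l$, it is also pulled back from $\tilde X$.
\end{lem}

\begin{proof}
Factors pulled back from both $X$ and $\tilde X$ can be ignored, by the projection formula.

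\emph{Type $(i,l+1)$.} By multiplicativity, in either order the two conditions on $E_{l+1}$ combine to $\eu(\Hom(E_{l+1},E/E''))$. This settles the case $i=l$.

If $i<l$, one more factor is not pulled back from $T$. Put $H=\Hom(E|_y,L_{l-1})$ and $R=\Hom(L_y,L_{l-1})$. On $X$ the factor is $\eu(H/R)$. On $\tilde X$ it is the Euler class of $W=\Hom(\tilde G_y,L_{l-1})$. The kernel of $H\to W$ at a point is $\Hom(E/E'',\CC_y)$. By Lemma \ref{lem:U}(1), Lemma \ref{lem:compare} applies to $\tilde\eta$.

\emph{Type $(l,l+2)$.} The condition on $E_{l+2}$ is pulled back from $T$. Put $H=\Hom(E_{l+1},E/E'')$ and $R=\Hom(L_{l+1},\tilde L_y)$. On $\tilde X$, the remaining bundles $\Hom(E_{l+1}|_x,\tilde L_x)$ and $\Hom(G_{l+1},\tilde L_y)$ are the graded pieces of $H/R$.

On $X$, the remaining bundles are $\Hom(G_{l+1},L_y)$ and $\Hom(E'_{l+1}|_x,L_x)$. They are the graded pieces of the subbundle $W\subset\Hom(E'_{l+1},E/E'')$ of maps whose composition to $L_y$ factors through $G_{l+1}$. Restriction defines $H\to W$, whose kernel at a point is $\Hom(\CC_y,E/E'')$. So Lemma \ref{lem:compare} applies to $\eta$.
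\end{proof}

\begin{proof}[Proof of \textup{(R3)}]
Let $g=z^sw^t$. By Lemmas \ref{lem:eps} and \ref{lem:U}(2), it suffices to check on $U$ that
\[
(\lambda_x-\lambda_y+\sD)\,g(\lambda_x,\lambda_y)=(\tilde\lambda_x-\tilde\lambda_y-\sD)\,g(\tilde\lambda_x,\tilde\lambda_y).
\]
The two linear factors are equal and annihilate $\sD$. So this follows from Lemma \ref{lem:U}(3).
\end{proof}

\begin{proof}[Proof of \textup{(R6)}]
Let $j=l\pm1$. By Lemma \ref{lem:adj}, $[e_l^{(t)},e_j^{(u)}]=\pm\Delta_*\mathsf r$. Here $\mathsf r$ has type $(l,l+2)$ or $(l-1,l+1)$ and insertion $\lambda_l^t\lambda_j^u$. By Lemmas \ref{lem:eps} and \ref{lem:U}(3), $[e_l^{(s)},[e_l^{(t)},e_j^{(u)}]]$ is the push-forward of
\[
\mp\,\sD\cdot\partial(z^sw^t)(\lambda_x,\lambda_y)\cdot\lambda_j^u\cdot\epsilon .
\]
This class lies over the small diagonal of $C^3$, so it is unchanged when the copies of $C$ are permuted. It changes sign when $s$ and $t$ are exchanged. This proves (R6).
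\end{proof}

\begin{prop}\label{prop:comm}
With rational coefficients, $[a_{ij}^{(u)},a_{lj}^{(v)}]=0$ for all $i\le l<j$.
\end{prop}

\begin{proof}
First let $j=l+1$, and take $\mathsf r=a_{ij}^{(u)}$ and $\mathsf s=a_{lj}^{(v)}$. Use Lemmas \ref{lem:eps} and \ref{lem:U}(4). If $i=l$, both products are the push-forward of $c_v(\tilde G_x)c_u(G_y)\epsilon$. If $i<l$, both are the push-forward of $c_v(\tilde G_x)c_u(G_i)\epsilon$.

Now induct on $j$. By \eqref{eq:ab}, the derivation $[-,e_j^{(0)}(1)]$ sends $a_{kj}^{(v)}$ to $a_{k,j+1}^{(v)}$. It kills $a_{k,j+1}^{(v)}$ by the case just proved, since $e_j^{(0)}=a_{j,j+1}^{(0)}$. Applying it twice to $[a_{ij}^{(u)},a_{lj}^{(v)}]=0$ gives $2[a_{i,j+1}^{(u)},a_{l,j+1}^{(v)}]=0$.
\end{proof}

\subsection{The $e,f$ relations}
If $j\ne i,i+1$, the two products of $e_i$ and $f_j$ involve the same bundles and sections. If $j=i+1$, multiplicativity shows that both are given by the Euler class of the push-forward along $C$ of
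\[
\mathcal Hom(E_{i+1},E_i)\big/\mathcal Hom(E_{i+1}^+,E'_i).
\]
It remains to treat $j=i$. Let $e_i^{(s)}$ act at $x$ and $f_i^{(t)}$ at $y$, and put $E=E_i$.

\textbf{Step I.} The two products are computed on the towers
\[
\{E\subset_yE^+\supset_xE''\}\qquad\text{and}\qquad\{E\supset_xE'\subset_yE''\}.
\]
Their open subsets $E''\ne E$ are isomorphic, by $E'=E\cap E''$ and $E^+=E+E''$. The isomorphisms $E/E'\cong E^+/E''$ and $E''/E'\cong E^+/E$ match the insertions, the bundles and the sections. By excision, the commutator is pushed forward from the diagonal $\cQ_d\times C^2$ in $\cQ_d\times_S\cQ_d\times C^2$. So it is multiplication by a class, which we find by projecting to the source $\cQ_d\times C^2$.

\textbf{Step II.} Under this projection the Euler classes become ordinary top Chern classes. Put
\[
F(z)=z^s\,\frac{c(E_{i+1}|_x,z)}{c(E_i|_x,z)},\qquad
G(w)=w^t\,\frac{c(E_{i-1}|_y,w+K)}{c(E_i|_y,w+K)} .
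\]
By the projective bundle formula, $e_i^{(s)}$ alone projects to $\Res F$. Likewise $f_i^{(t)}$ projects to $-\Res G$, because the hyperplane class on $\PP(E_i^\vee|_y)$ is $-\lambda_i-K$.

In a product, the second operator acts on the modified bundle. By \eqref{eq:chern} and $\delta(\delta+K)=0$, the products $e_i^{(s)}f_i^{(t)}$ and $f_i^{(t)}e_i^{(s)}$ both project to
\[
-\Res_z\Res_w\,F(z)G(w)\Bigl(1+\frac\delta{z-w}\Bigr).
\]
The first is expanded in $w/z$ and the second in $z/w$. The two expansions of $1/(z-w)$ differ by $\sum_{k\in\ZZ}w^kz^{-k-1}$. Hence the commutator is $-\delta\Res F(z)G(z)=-\delta\Res z^{s+t}h_i(z)$. This proves (R7) and completes the proof of Theorem \ref{thm:A}. \qed

\section{A Natural Basis for the Homology}

Put $|\bk|=\sum k_\sigma\alpha_\sigma$. Adding $\alpha_\sigma x$ to the defect, for each point $x$ with label $\sigma$, defines a finite map
\[
\add:\cD_{d-|\bk|}\times C^\bk\to\cD_d .
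\]
So $X_\bk:=\cQ_{d-|\bk|}\times C^\bk$ is smooth, and proper over $\cD_d$. Let $C^\bk_\circ\subset C^\bk$ be the open set where all the points are distinct. Ordering the points of each label gives a finite \'etale cover of $C^\bk_\circ$.

\begin{defn}\label{def:div}
\emph{Divided powers} are homogeneous classes $A_\bk,B_\bk\in A_*(X_\bk\times_{\cD_d}\cQ_d)$ with the following property. They have the dimensions of $\prod a_\sigma^{k_\sigma}$ and $\prod b_\sigma^{k_\sigma}$, and they pull back to these products on the ordered cover of $C^\bk_\circ$. We take $A_0=B_0=1$.
\end{defn}

Divided powers exist over $\ZZ$. The class $\lambda_i^u$ is the Euler class of $L_i^{\oplus u}$. The class $c_v(G_i)$ is the push-forward of the Euler class of $G_i\otimes\mathcal O(1)$ along a factor $\PP^{r_i-1-v}$. So, up to sign, each $a_\sigma$ and $b_\sigma$ is given by a single localised Euler class on a smooth projective fibration over $\cQ_d\times C$. At distinct points, a product is given by the direct sum of these bundles on the fibre product. The group $\prod\mathfrak S_{k_\sigma}$ acts freely there, and preserves the bundle, the section and the modified flag. The Euler class on the quotient is a class over $C^\bk_\circ$, and we may take any extension of it.

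The proof of Theorem \ref{thm:B} has four steps:
\begin{enumerate}
\item We compute $B_\bl A_\bk$ on an open set.
\item We deduce a decomposition of the direct image under $\pi$, over any field.
\item We show that the lowering operators kill the intersection complex.
\item We lift these statements to integral correspondences.
\end{enumerate}

In Steps I--III, sheaves have coefficients in a field $\FF$. Put $\cK_d=\pi_*\FF[N_d]$, which is Verdier self-dual. For a complex $F$ on $\cD_{d-|\bk|}$ define
\[
\sT_\bk F=\add_*\bigl(F\boxtimes\FF_{C^\bk}[\dim C^\bk]\bigr)[s(\bk)],\qquad
s(\bk)=\sum_{\sigma=(i,j,v)}k_\sigma(p_j-p_i-1-2v).
\]
We omit the index $d-|\bk|$ when it is determined by the context. The involution $v\mapsto p_j-p_i-1-v$ of $\Sigma$ changes the sign of $s$. So Verdier duality permutes the functors $\sT_\bk$ with given $|\bk|$.

The operator $a_\sigma$ raises dimension by $r_i-r_j-v$, and $b_\sigma$ raises it by $1-(r_i-r_j-v)$. By Lemma \ref{lem:smooth},
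\begin{equation}\label{eq:deg}
2(r_i-r_j-v)-(N_{d+\alpha_{ij}}-N_d)=p_j-p_i-2v .
\end{equation}
Hence \eqref{eq:CG} realises the divided powers as morphisms of degree zero,
\[
A_\bk:\sT_\bk\cK\to\cK_d,\qquad B_\bk:\cK_d\to\sT_\bk\cK .
\]

\subsection{Step I: The pairing on an open set}
Put $X^\circ_\bk=\cQ^\circ_{d-|\bk|}\times C^\bk_\circ$.

\begin{lem}\label{lem:generic}
Suppose $s(\bk)=s(\bl)$. The restriction of $B_\bl A_\bk$ to $X_\bk^\circ\times_{\cD_d}X^\circ_\bl$ is the diagonal if $\bk=\bl$, and is zero otherwise.
\end{lem}

\begin{proof}
At a point of this fibre product, the two flags of subbundles are equal and so are the two defects. So the configurations consist of the same points, and the two labels of each point have the same pair $(i,j)$. After ordering the points, the reduced fibre product is a disjoint union of copies of the ordered cover of $X_\bk^\circ$. There is one copy for each such matching of the points.

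If there is a matching, then $s(\bk)=s(\bl)$ says that our cycle has the dimension of these copies. It is therefore determined by its multiplicities, which can be computed on the ordered cover. Modifications at distinct points are independent. So each multiplicity is a product, over the points, of the integrals in Proposition \ref{prop:pair}. With the signs in the definition of $b_\sigma$, a point contributes $1$ if its two labels agree, and $0$ otherwise.
\end{proof}

\subsection{Step II: Decomposition of the direct image}
Fix a flag of subbundles $\bar E$ of degree $\bar d$. For a collection $F=(F_d)$ of complexes on the $\cD_d$, put
\[
P(F)=\sum_{\Theta,m}\dim\mathcal H^m(F)_{(\bar E,\Theta)}\ q^{m+N_{\bar d}}\prod_xt_x^{\theta_x}.
\]
Lemma \ref{lem:cells} and \eqref{eq:deg} give
\begin{equation}\label{eq:PK}
P(\cK)=\prod_{x\in C}\prod_{i<j}\prod_{v=0}^{p_j-1}\bigl(1-q^{p_j-p_i-2-2v}t_x^{\alpha_{ij}}\bigr)^{-1}.
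\end{equation}
Since $\add$ is finite, the stalk of $\sT_\bk F$ is a sum over the preimages of the point. After applying the involution of $\Sigma$, we get
\begin{equation}\label{eq:PT}
P\Bigl(\bigoplus_\bk\sT_\bk F\Bigr)=P(F)\prod_{x\in C}\prod_{(i,j,v)\in\Sigma}\bigl(1-q^{p_j-p_i-2-2v}t_x^{\alpha_{ij}}\bigr)^{-1}.
\end{equation}

Suppose that $\IC_{d'}$ has been realised as a direct summand of $\cK_{d'}$ for all $d'<d$, in the componentwise order. Put $\mathcal M_d=\bigoplus_{\bk\ne0}\sT_\bk\IC$. The $A_\bk$ and $B_\bk$, composed with the inclusions and projections of these summands, define
\[
\Phi:\mathcal M_d\to\cK_d,\qquad\Psi:\cK_d\to\mathcal M_d .
\]
The next proposition continues the induction. It starts because the degrees are bounded below.

\begin{prop}\label{prop:dec}
The endomorphism $\Psi\Phi-1$ is nilpotent, and the idempotent
\begin{equation}\label{eq:Pi}
\Pi_d=1-\Phi(\Psi\Phi)^{-1}\Psi
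\end{equation}
has image $\IC_d$. Thus $\cK_d\cong\bigoplus_\bk\sT_\bk\IC$. Moreover
\begin{equation}\label{eq:PI}
P(\IC)=\prod_{x\in C}\prod_{i<j}\prod_{u=0}^{\min(p_i,p_j)-1}\bigl(1-q^{-|p_i-p_j|-2-2u}t_x^{\alpha_{ij}}\bigr)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
The complex $\sT_\bk\IC$ is a perverse sheaf shifted by $s(\bk)$. So there are no morphisms $\sT_\bk\IC\to\sT_\bl\IC$ when $s(\bl)<s(\bk)$.

Suppose $s(\bl)=s(\bk)$. By Lemma \ref{lem:generic} and excision, $B_\bl A_\bk-\delta_{\bk\bl}$ is a sum of two cycles. One is supported over the complement of $X^\circ_\bk$, and the other over the complement of $X^\circ_\bl$.

Let $\varepsilon$ be the closed embedding of the complement of $X^\circ_\bk$ in $\cD_{d-|\bk|}\times C^\bk$. The perverse sheaf $J=\IC\boxtimes\FF[\dim C^\bk]$ is the intermediate extension of its restriction to $X^\circ_\bk$. Hence $\varepsilon^*J$ lies in perverse degrees $\le-1$. By naturality of \eqref{eq:CG}, the morphism $\sT_\bk\IC\to\sT_\bl\IC$ induced by the first cycle factors through $\add_*\varepsilon_*\varepsilon^*J[s(\bk)]$. It is therefore zero. The second cycle induces zero by the dual argument, with $\varepsilon^!$ on the target. So $\Psi\Phi-1$ strictly increases $s$, and it is nilpotent.

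It follows that $\cK_d=\mathcal M_d\oplus I_d$, where $I_d$ is the image of $\Pi_d$. As $\mathcal M_d$ is supported on the boundary, $I_d$ restricts to $\FF[N_d]$ on $\cQ_d^\circ$. Dividing \eqref{eq:PK} by the product in \eqref{eq:PT}, we see that the stalks of $I_d$ are given by \eqref{eq:PI}.

At a point with $k\ge1$ defect points, the stalk of $I_d$ thus lies in degrees $\le-N_{\bar d}-2k$. Such points form a set of dimension at most $N_{\bar d}+k$. So the restriction of $I_d$ to the boundary lies in perverse degrees $\le-1$. Both $\cK_d$ and $\mathcal M_d$ are self-dual, hence so is $I_d$, by the Krull--Schmidt property. Its $!$-restriction to the boundary therefore lies in perverse degrees $\ge1$. These conditions characterise $\IC_d$.
\end{proof}

\subsection{Step III: The vacuum}

\begin{lem}\label{lem:van}
For $\bk\neq0$ and every locally closed embedding $\varepsilon:T\hookrightarrow\cD_d$,
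\[
\Hom(\varepsilon^*\IC_d,\ \varepsilon^!\sT_\bk\cK)=0 .
\]
\end{lem}

\begin{proof}
By the exact sequence of an open-closed decomposition, we may stratify $T$. So assume that $T$ is smooth and connected, that the restrictions of our complexes and of their duals have locally constant cohomology, and that $\bar d$ and the number $k$ of defect points are constant. If $k=0$, the target vanishes. Assume $k\ge1$.

There is a linear form on $\ZZ^n$ with value $p_j-p_i$ on each $\alpha_{ij}$. Let $\mu$ be its value on $d-\bar d$. A monomial contributing to a stalk on $T$ is a product of at least $k$ of the generators in \eqref{eq:PK}, \eqref{eq:PT} or \eqref{eq:PI}.

In \eqref{eq:PI}, a generator of weight $\alpha_{ij}$ has $q$-degree at most $-(p_j-p_i)-2$. So $\varepsilon^*\IC_d$ lies in degrees $\le-N_{\bar d}-\mu-2k$. In \eqref{eq:PK} and \eqref{eq:PT}, such a generator has $q$-degree at most $p_j-p_i-2$. So the Verdier dual of $\sT_\bk\cK$ has stalks in degrees $\le-N_{\bar d}+\mu-2k$ on $T$. Therefore $\varepsilon^!\sT_\bk\cK$ lies in degrees at least
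\[
N_{\bar d}-\mu+2k-2\dim T\ \ge\ -N_{\bar d}-\mu .
\]
The source lies in strictly lower degrees than the target, so there are no morphisms.
\end{proof}

\subsection{Step IV: Integral correspondences}

\begin{lem}\label{lem:rost}
Let $T\subseteq\cD_d$ be closed and irreducible, and let $Y_T$ be its preimage in $X_\bk\times_{\cD_d}X_\bl$. Suppose that an integral class $c\in A_*(Y_T)$ vanishes in $H^{BM}_*(Y_T,\QQ)$. Then $c$ is supported over a proper closed subset of $T$.
\end{lem}

\begin{proof}
Let $\kappa$ be the function field of $T$. Its generic point is a flag of subbundles on $C_\kappa$ together with a defect. Choose a uniformiser and an adapted basis at each closed point of $C_\kappa$ in the defect.

The reduced geometric generic fibre of $Y_T$ is a finite disjoint union of products of varieties $F_\theta$. It is paved by products of the cells of Lemma \ref{lem:cells}. The Galois group permutes these cells and their coordinates, and it preserves the filtration used in that lemma. By Hilbert's Theorem 90, each orbit of cells descends to an affine space over a finite extension of $\kappa$. So the closures of the orbits generate the integral Chow group of the generic fibre.

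Write $c=c_0+c_1$, where $c_0$ is an integer combination of the closures of these orbits in $Y_T$, and $c_1$ lies over a proper closed subset. Restrict to the fibre over a general complex point of $T$. Then $c$ becomes the corresponding combination of closed cells. These are linearly independent in rational homology, so $c_0=0$.
\end{proof}

It follows that an integral self-correspondence of $\bigsqcup_\bk X_\bk$ over $\cD_d$ with zero rational realisation is nilpotent. Indeed, by the lemma, composition with it lowers the dimension of the support in $\cD_d$ of any cycle.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We claim that $\Pi_d$ is the realisation, over every field, of an integral idempotent correspondence over $\cD_d$. Assume this for $d'<d$. Then $\Phi$ and $\Psi$ are integral correspondences between $\cQ_d$ and the summand of $\bigsqcup_{\bk\ne0}X_\bk$ cut out by the $\Pi_{d-|\bk|}$. By Proposition \ref{prop:dec} and the preceding remark, $\Psi\Phi-1$ is nilpotent on this summand. So $(\Psi\Phi)^{-1}$ is a finite geometric series, and \eqref{eq:Pi} defines the required idempotent.

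Next we show that $B_\bk\Pi_d=0$ as an integral correspondence, for $\bk\ne0$. Let $c$ be a correspondence from $\cQ_d$ to $X_\bk$, of the same dimension as $B_\bk$, supported over an irreducible closed subset $\varepsilon:T\hookrightarrow\cD_d$. By \eqref{eq:CG}, the rational homology class of $c\,\Pi_d$ over $T$ lies in $\Hom(\varepsilon^*\IC_d,\varepsilon^!\sT_\bk\cK)$. This group is zero by Lemma \ref{lem:van}. By Lemma \ref{lem:rost}, $c\,\Pi_d$ has smaller support than $c$. Hence $B_\bk\Pi_d=B_\bk\Pi_d^m=0$ for large $m$.

Now let these correspondences act on $\sH(Q\times Y)$. We have just seen that the image of $\Pi$ lies in $\sH(Q\times Y)^\vac$. Conversely, a vacuum class is killed by $\Psi$, so it is fixed by $\Pi$. The vacuum subgroup is therefore the image of $\Pi$. Since $\Psi\Phi$ is invertible, $\Phi$ is injective and its image is complementary to that of $\Pi$. This is the first assertion of the theorem.

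The proof of $B_\bk\Pi_d=0$ used only the dimension of $B_\bk$. So the image of $\Pi$ is also killed by any other choice of divided powers. By symmetry, the vacuum subgroups do not depend on the choice.

The homology of $C^\bk$ is torsion-free \cite{Mac}, so $H_*(Q\times C^\bk)^\vac=\cV\otimes H_*(C^\bk)$. Over $\ZZ$, the idempotent $\Pi_d$ cuts out a summand of $\pi_*\ZZ[N_d]$. This summand satisfies the support and cosupport conditions for $\IC_d$, because it does so after tensoring with every prime field. Finally, base change gives
\[
\mathbb H^m(D_d,\iota^!\pi_*\ZZ[N_d])=H_{N_d-m}(Q_d).
\]
This identifies the image of $\Pi_d$ with $\mathbb H^*(D_d,\iota^!\IC_d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basis}]
The proof above also applies with rational coefficients throughout. We may then take for $A_\bk$ and $B_\bk$ the push-forwards to $C^\bk$ of the ordered products $\prod a_\sigma^{k_\sigma}/k_\sigma!$ and $\prod b_\sigma^{k_\sigma}/k_\sigma!$. With this choice, $\cV=\bigcap\ker b_\sigma$.

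We have $H^*(C^\bk,\QQ)=\bigotimes_\sigma\mathrm{Sym}^{k_\sigma}H^*(C,\QQ)$ in the graded sense. For fixed $\sigma$, the $a_\sigma(\gamma)$ supercommute by Proposition \ref{prop:comm}. So $A_\bk$ sends the monomial basis to nonzero multiples of the ordered monomials. This proves (1), and (2) is Proposition \ref{prop:comm}.

For (3), use (1) to identify $H_*(Q,\QQ)$ with the tensor product of a free supercommutative algebra and $\cV$. Let $\hat a_\sigma(\gamma_m)$ be multiplication by the corresponding generator. If the $a_\sigma$ commute with one another, this is $a_\sigma(\gamma_m)$. In general, the coefficients in $\cV$ of a class in $H_*(Q_d,\QQ)$ are given by $\Pi_d$ and by the K\"unneth components of $(\Psi\Phi)^{-1}\Psi$. By induction on $d$, these are polynomials in the $a_\tau(\gamma)$ and $b_\tau(\gamma)$. Hence so is $\hat a_\sigma(\gamma_m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
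The isomorphisms $\bigwedge^kV\cong\bigwedge^{r-k}V^\vee\otimes\det V$ identify the Drinfeld spaces for $Q$ and $Q^\vee$ over $S$, together with their boundaries. So the two vacuum spaces are isomorphic. The sequence attached to $Q^\vee$ is $(p_{n+1},\dots,p_1)$. Its set $\Sigma$ is empty, so its vacuum space is all of $H_*(Q^\vee)$.

If all $r_i=r$, then $\cQ_d^\circ$ is empty for $d\ne0$. So $\Pi_d$ has zero realisation. It is then a nilpotent idempotent, and hence zero. Since $Q_0$ is a point, $\sH(Q\times C^\bk)^\vac=\sH(C^\bk)$.
\end{proof}

\end{document}
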